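# Sharp metric entropy of finite-entropy potentials in Kähler and big classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a polarized manifold of dimension $n$, Hisamoto proved that the potentials of relative entropy at most $B$ have $d_1$-metric entropy $O((1+B)^{n+1}\varepsilon^{-n})$. We remove the polarization hypothesis and determine the metric entropy, up to constant factors, jointly in $B$ and $\varepsilon$ on every compact Kähler manifold. For $B\ge1$ we also find the sharp order in big cohomology classes and in every metric $d_p$ with $p<n/(n-1)$. The proof uses plurisubharmonic envelopes in place of holomorphic sections.

## 1. Introduction

Let $X$ be a compact connected Kähler manifold of dimension $n\ge1$. Let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, of volume $V$, and let $\nu$ be a smooth positive volume form of mass one. The **Kähler setting** is the case where $\theta=\omega$ is a Kähler form and $\nu=V^{-1}\omega^n$.

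For $u\in\mathrm{PSH}(X,\theta)$ write $\theta_u=\theta+dd^cu$, and let $\mu_u=V^{-1}\langle\theta_u^n\rangle$ be the normalized non-pluripolar Monge–Ampère measure. Let $(\mathcal E^p,d_p)$ be the finite-energy spaces with their Mabuchi–Darvas metrics. We study
$$
\mathcal K_B=\Big\{u\in\mathcal E^1:\ \sup_Xu=0,\ \ \mu_u=f\nu,\ \ \int_X f\log f\,d\nu\le B\Big\}.
$$
The metric entropy $H_\varepsilon(S,d)$ is the logarithm of the least number of open $\varepsilon$-balls with centers in $S$ that cover $S$.

Positive constants $c,C$, and those implicit in $\asymp$, depend only on $(X,\theta,\nu)$ and $p$. They never depend on $B$ or $\varepsilon$.

### Known results

In the Kähler setting, $\mathcal K_B$ is $d_1$-compact by Berman–Boucksom–Eyssidieux–Guedj–Zeriahi [BBEGZ]. Di Nezza–Guedj–Lu [DGL] proved that it lies in $\mathcal E^{n/(n-1)}$ and is $d_p$-compact for $p<n/(n-1)$.

To my knowledge, the only covering estimates are those of Hisamoto [H, Theorem 1.2]. In the Kähler setting he proves
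$$
H_\varepsilon(\mathcal K_B,d_1)\ge c\min\{1,B^{n/2}\}\,\varepsilon^{-n},\qquad 0<\varepsilon<c\min\{1,\sqrt B\}.\tag{1.1}
$$
If moreover $\omega$ is the curvature of an ample line bundle, he proves
$$
H_\varepsilon(\mathcal K_B,d_1)\le C(1+B)^{n+1}\varepsilon^{-n},\qquad 0<\varepsilon<\tfrac12.\tag{1.2}
$$
The proof of (1.2) uses Bergman kernels and random sections, so it needs the line bundle. The ratio of the two bounds is unbounded both as $B\to0$ and as $B\to\infty$.

### New results

Put $\lambda_n(B)=0$ if $B\ge1$ or $n=1$. For $0<B<1$ put
$$
\lambda_2(B)=\tfrac12\log\log\frac eB,\qquad \lambda_n(B)=\Big(\frac12-\frac1n\Big)\log\frac1B\quad(n\ge3).
$$

**Theorem A.** *In the Kähler setting, with no polarization assumption, for all $B>0$ and $0<\varepsilon\le c(\sqrt B+B)$,*
$$
H_\varepsilon(\mathcal K_B,d_1)\asymp\big(B^{n/2}+B^{n+1}\big)\varepsilon^{-n}+\lambda_n(B).
$$

This extends (1.2) to all Kähler classes. Even on polarized manifolds, it improves (1.2) for small $B$ and (1.1) for large $B$, in each case to the optimal order. The term $\lambda_n(B)$ is the cost of the additive constant imposed by the normalization $\sup u=0$.

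**Theorem B.** *Let $\{\theta\}$ be any big class, let $1\le p<n/(n-1)$, and put $\gamma=n/p-(n-1)\in(0,1]$. For all $B\ge0$ and $\varepsilon>0$,*
$$
H_\varepsilon(\mathcal K_B,d_p)\le C(1+B)\Big(\frac{1+B}{\varepsilon}\Big)^{n/\gamma}.
$$
*If $n\ge2$, or in the Kähler setting, then for $B\ge1$ and $0<\varepsilon\le cB$,*
$$
H_\varepsilon(\mathcal K_B,d_p)\asymp B\Big(\frac B\varepsilon\Big)^{\frac{np}{n-(n-1)p}}.
$$

For $n=1$ every finite $p\ge1$ is allowed. The sharp dependence on $B$ as $B\to0$ is determined here only in the situation of Theorem A.

The upper bounds come from a one-sided approximation theorem. Let $V_\theta$ be the largest nonpositive $\theta$-psh function. For $u\in\mathcal K_B$ with $\mu_u=f\nu$, define
$$
\nu_u=\min(f,1)\,\nu,\qquad \|g\|_u=\inf\Big\{s>0:\int_X(e^{|g|/s}-1)\,d\nu_u\le1\Big\}.
$$

**Theorem C.** *Let $\{\theta\}$ be big and $B\ge0$. There are finite sets $\mathcal D_0=\{V_\theta\},\mathcal D_1,\mathcal D_2,\dots$ of $\theta$-psh functions with minimal singularities such that*
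$$
\log\#\mathcal D_k\le C(1+B)2^{nk},
$$
*and such that every $u\in\mathcal K_B$ admits $\phi\in\mathcal D_k$ with*
$$
u\le\phi\le V_\theta,\qquad \|\phi-u\|_u\le C2^{-k}.
$$

### Method

We pass from a coarse approximation $v\ge u$ to one of accuracy $t$ by imposing finitely many inequalities on small balls, all satisfied by $u$, and taking the envelope. We choose the inequalities to minimize the energy of the envelope plus $t^{n+1}$ times their description length.

Suppose the envelope were still far above $u$ at a typical point. Comparison with a truncated logarithmic pole, of Monge–Ampère mass about $t^n$, shows that one more inequality would lower the energy by more than its cost. This contradicts minimality.

The coarse-to-fine organization follows [H]. The selection rule is a form of the familiar energy-increment and minimum-description-length arguments. Lemma 4 uses the envelope technique of Darvas–Di Nezza–Lu; compare [DDL2, Lemma 4.3].

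## 2. Preliminaries

### 2.1 Quoted results

**(F1) Non-pluripolar products** [BEGZ, §1]. They are multilinear, local in the plurifine topology, and put no mass on pluripolar sets. In particular, $\langle T^n\rangle\ge\langle T'^n\rangle$ for closed $(1,1)$-currents $T\ge T'\ge0$, and $\mu_{\max(u,v)}=\mu_u$ on $\{u>v\}$. If $u$ has minimal singularities, meaning $u\ge V_\theta-\mathrm{const}$, then $\mu_u(X)=1$.

**(F2) Energy** [DDL1]. The Monge–Ampère energy $E$, divided by $V$ and normalized by $E(V_\theta)=0$, is nondecreasing and $1$-Lipschitz for $d_1$. For $u,v\in\mathcal E^1$,
$$
\int(v-u)\,d\mu_v\le E(v)-E(u)\le\int(v-u)\,d\mu_u.
$$
If $v\le V_\theta$ has minimal singularities, the defining formula for $E$ gives $\int(V_\theta-v)\,d\mu_v\le-(n+1)E(v)$.

**(F3) Distances** ([D, Theorem 5.5]; for big classes [DDL1] and [G, Lemma 4.12]). On $\mathcal E^p$,
$$
d_p(u,v)^p\asymp\int|u-v|^p\,(d\mu_u+d\mu_v).
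$$

**(F4) Comparison principle** [BEGZ, §2]. If $u,\chi$ are $\theta$-psh and $\mu_u(X)=1$, then $\mu_\chi(u<\chi)\le\mu_u(u<\chi)$. Applying this to $\chi-s$ and integrating in $s$ gives
$$
\int(\chi-u)_+^p\,d\mu_\chi\le\int(\chi-u)_+^p\,d\mu_u.
$$

**(F5) Envelopes** [DDL3, Chapter 2, in particular Theorem 2.7]. Let $P_\theta(h)=(\sup\{w\in\mathrm{PSH}(X,\theta):w\le h\})^*$. If $h$ is quasi-continuous and $P_\theta(h)\in\mathrm{PSH}(X,\theta)$, then $P_\theta(h)\le h$ off a pluripolar set, and $\mu_{P_\theta(h)}$ is carried by $\{P_\theta(h)=h\}$. Also, if $w\le w'$ are $\theta$-psh, then $\mu_w\le\mu_{w'}$ on $\{w=w'\}$.

**(F6) Uniform integrability** (Skoda, Tian; see [GZ]). We have $\int e^{-cw}d\nu\le C$ for all $\theta$-psh $w$ with $\sup w=0$.

Further quoted results are stated where they are used.

### 2.2 Four lemmas

Since $\{\theta\}$ is big, we can fix a Kähler form $\omega$ and a $\theta$-psh function $\psi_0\le0$ with $\theta_{\psi_0}\ge\omega$. In the Kähler setting take $\psi_0=0$.

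Fix finitely many holomorphic charts, each containing the closed Euclidean ball $\overline{\mathbb B}(0,4)$, whose unit balls cover $X$. Fix $A>0$ with $\theta\le A\,dd^c|z|^2$ on these closed balls. Balls, averages ($\operatorname{avg}$) and Lebesgue measure $dz$ refer to the chart in use.

The Orlicz norm $\|\cdot\|_u$ is monotone, and a bound on it passes to increasing limits of nonnegative functions. Note that $\nu_u\le\nu$ and $\nu_u\le\mu_u$.

**Lemma 1.** *Let $u\in\mathcal K_B$ and $\mu_u=f\nu$.*

(a) *If $\nu_u(|g|>s)\le be^{-as}$ for all $s>0$, where $a,b>0$, then $\|g\|_u\le(1+b)/a$.*

(b) $\int|g|\,d\mu_u\le(B+2)\|g\|_u$.

(c) *If $B\le1$, then $\int_{\{f>2\}}|g|\,d\mu_u\le C\sqrt B\,\|g\|_u$.*

*Proof.* For $0<\tau<a$, the layer-cake formula gives $\int(e^{\tau|g|}-1)\,d\nu_u\le b\tau/(a-\tau)$. This proves (a).

For (b) and (c), assume $\|g\|_u\le1$ and put $Z=(|g|-\log^+f)_+$. Since $fe^{-\log^+f}=\min(f,1)$,
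$$
\int e^Zd\mu_u\le1+\int e^{|g|}d\nu_u\le3.
$$
Now $|g|\le\log^+f+Z$ and $\int\log^+f\,d\mu_u\le B+1/e$. Jensen's inequality gives $\int Z\,d\mu_u\le\log3$, which proves (b).

On $\{f>2\}$ we have $f+f\log f\le C(f\log f-f+1)$. The function $f\log f-f+1$ is nonnegative and has integral at most $B$. By Cauchy–Schwarz,
$$
\int_{\{f>2\}}|g|\,d\mu_u\le CB+(CB)^{1/2}\|Z\|_{L^2(\mu_u)}\le C\sqrt B.\qquad\square
$$

For $w\in\mathrm{PSH}(X,\theta)$, $|x|<2$ and $0<r\le2$, put
$$
w_r(x)=\operatorname*{avg}_{\mathbb B(x,r)}w,\qquad \Lambda_rw(x)=\operatorname*{avg}_{\partial\mathbb B(x,r)}w+Ar^2-w(x).
$$
Set $\Lambda_rw(x)=+\infty$ if $w(x)=-\infty$. The function $w_r$ is continuous.

**Lemma 2.** *We have $\Lambda_rw\ge0$ and $\int_{\mathbb B(0,1)}\Lambda_rw\,dz\le Cr^2$. If $w(x)>-\infty$ and $\sigma$ is a rotation-invariant probability measure on $\overline{\mathbb B}(0,r)$, then*
$$
w(x)-Ar^2\le(w*\sigma)(x)\le w(x)+\Lambda_rw(x).\tag{2.1}
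$$

*Proof.* The function $w+A|z-x|^2$ is subharmonic. Its spherical means about $x$ are therefore nondecreasing in the radius and at least $w(x)$. This gives $\Lambda_rw\ge0$ and (2.1).

Normalize $\sup w=0$ and put $W=w+A|z|^2$. Jensen's formula reads
$$
\Lambda_rw(x)=c_n\int_0^r s^{1-2n}\,\Delta W(\mathbb B(x,s))\,ds.
$$
By Fubini, the integral over $\mathbb B(0,1)$ is at most $Cr^2\Delta W(\mathbb B(0,3))$. Testing against a cutoff function bounds this mass by $C\|W\|_{L^1(\mathbb B(0,4))}$, which is bounded by (F6). $\square$

Fix $\zeta\in C_c^\infty(\mathbb B(0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on $\mathbb B(0,\frac12)$. For $|x|<1$, $0<R\le1$ and $0<s\le\frac12$, define
$$
G_{x,R,s}(z)=\kappa R^2\,\zeta\Big(\frac{z-x}R\Big)\log\frac{|z-x|^2/R^2+s^2}{2},
$$
extended by zero to $X$.

**Lemma 3.** *For a small fixed $\kappa>0$, the smooth function $G=G_{x,R,s}$ satisfies*
$$
-3\kappa R^2\log\frac1s\le G\le0,\qquad -\frac\omega2\le dd^cG\le Cs^{-2}\omega,
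$$
*and $dd^cG\ge cs^{-2}\omega$ on $\mathbb B(x,sR)$.*

*Proof.* On the support of the cutoff, the argument of the logarithm lies in $[s^3,1]$. This gives the first estimate.

The complex Hessian of $\log(|z|^2+s^2)$ has its eigenvalues between $s^2(|z|^2+s^2)^{-2}$ and $(|z|^2+s^2)^{-1}$. They are positive, at most $s^{-2}$, and at least $s^{-2}/4$ for $|z|\le s$. On $\frac12\le|z|\le1$, the function $\zeta\log((|z|^2+s^2)/2)$ is bounded in $C^2$ uniformly in $s$. The rescaling by $R$ leaves second derivatives unchanged. $\square$

The next lemma says that a potential is touched from below by a uniformly strictly $\theta$-psh function at most points, as measured by its own Monge–Ampère measure.

**Lemma 4.** *Let $w$ be $\theta$-psh with minimal singularities, and let $0<\delta<1$. There is a $\theta$-psh function $\psi\le w$ with*
$$
\theta_\psi\ge\delta\omega,\qquad\mu_w(\psi<w)\le n\delta.
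$$

*Proof.* Put $h=(w-\delta\psi_0)/(1-\delta)$ off the pluripolar set $\{\psi_0=-\infty\}$, and $h=0$ on it. Then $h$ is quasi-continuous and $\nu$-integrable. Since $\psi_0\le V_\theta$, we also have $h\ge V_\theta-\mathrm{const}$. Hence $\varphi=P_\theta(h)$ is $\theta$-psh with minimal singularities.

Put $\psi=(1-\delta)\varphi+\delta\psi_0$. Then $\theta_\psi\ge\delta\omega$. Moreover $\psi\le w$ almost everywhere, hence everywhere. By (F5), the probability measure $\mu_\varphi$ is carried by $\{\psi=w\}$. By (F5) and (F1),
$$
\mu_w(\psi=w)\ge\mu_\psi(\psi=w)\ge(1-\delta)^n\mu_\varphi(\psi=w)=(1-\delta)^n\ge1-n\delta.\qquad\square
$$

## 3. The refinement step and Theorem C

For a $\theta$-psh function $w\le V_\theta$ and $0<t\le\frac12$, write
$$
w^t=(1-t)w+tV_\theta\ \ge\ w.
$$

**Proposition 5.** *There is a constant $C_0$ with the following property. Let $0<t\le\frac12$ and $K\ge0$, and let $v\le V_\theta$ be $\theta$-psh with minimal singularities. Then there is a finite set $\mathcal R(v,t,K)$ of $\theta$-psh functions with minimal singularities such that:*

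1. $\log\#\mathcal R(v,t,K)\le K+C_0t^{-n}$.
2. *If $u\in\bigcup_B\mathcal K_B$ satisfies $u\le v$ and $E(v^t)-E(u)\le Kt^{n+1}$, then some $\phi\in\mathcal R(v,t,K)$ satisfies*
$$
u\le\phi\le v,\qquad\|\phi-u\|_u\le\tfrac14\|v-u\|_u+C_0t.
$$

*Proof.* Let $0<\eta<1/(4n)$ be a parameter, to be fixed at the end. In this proof $C_\eta$ may depend on $\eta$, while $c$ and $C$ do not.

**Step 1: cuts and their cost.** For integers $j\ge0$ put
$$
r_j=e^{-j}\sqrt t,\qquad\rho_j=\eta r_j/3.
$$
Choose a $\rho_j$-dense set $Y_j\subset\mathbb B(0,1)$ with $\#Y_j\le C\rho_j^{-2n}$.

A *cut* $a$ consists of one of the fixed charts, an integer $j\ge0$, a point $y\in Y_j$, and an integer $m\in\mathbb Z$. Its ball, obstacle and cost are
$$
U_a=\mathbb B(y,2\rho_j),\qquad g_a=v_{r_j}-mt,\qquad\ell(a)=(2n+1)j+2\log(2+|m|).
$$
A function $w$ *obeys* $a$ if $w\le g_a$ on $U_a$. Summing over charts, $j$, $y$ and $m$ gives
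$$
\sum_ae^{-\ell(a)}\le C_\eta t^{-n}.
$$

For a finite set $S$ of cuts put $\ell(S)=\sum_{a\in S}\ell(a)$. Then
$$
\#\{S:\ell(S)\le K\}\le e^K\sum_Se^{-\ell(S)}=e^K\prod_a\big(1+e^{-\ell(a)}\big)\le\exp(K+C_\eta t^{-n}).\tag{3.1}
$$

Let $\phi_S$ be the supremum of all $\theta$-psh $w\le v$ that obey every cut in $S$. The balls $U_a$ are open and the obstacles are continuous, so the upper semicontinuous regularization of $\phi_S$ is itself a competitor. Hence $\phi_S$ is $\theta$-psh and obeys all cuts in $S$. It has minimal singularities, because $v$ minus a large constant is a competitor. Define
$$
\mathcal R(v,t,K)=\{\phi_S:\ell(S)\le K\}.
$$
Assertion 1 follows from (3.1).

**Step 2: choosing the cuts.** Let $u$ be as in assertion 2. Among finite sets $S$ of cuts obeyed by $u$, minimize
$$
E(\phi_S^t)+t^{n+1}\ell(S).
$$
For such sets $\phi_S\ge u$, so $E(\phi_S^t)\ge E(u)$. The empty set has value $E(v^t)$. Thus every set that does at least as well as the empty set has $\ell(S)\le K$.

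By (3.1), a minimizer $S$ exists, and $\phi:=\phi_S$ belongs to $\mathcal R(v,t,K)$. We have $u\le\phi\le v$. Minimality gives
$$
E(\phi^t)-E(\phi_{S\cup\{a\}}^t)\le t^{n+1}\ell(a)\qquad\text{for every cut $a$ obeyed by $u$}.\tag{3.2}
$$

**Step 3: an accurate cut at almost every point.** Assign each $x\in X$ to the first chart whose unit ball contains it. Let $J(x)$ be the least $j\ge0$ such that
$$
\Lambda_{2r_j}u(x)\le t\quad\text{and}\quad\Lambda_{2r_j}v(x)\le t.
$$
Lemma 2 and Markov's inequality give
$$
\nu(J>j)\le Cr_j^2/t=Ce^{-2j}.\tag{3.3}
$$

Fix $x$ with $j=J(x)<\infty$ and $\psi_0(x)>-\infty$. Write $r=r_j$, $\rho=\rho_j$ and $h=v(x)-u(x)\in[0,\infty)$. We claim that $u$ obeys a cut $a$ with $\mathbb B(x,\rho)\subset U_a$ and
$$
\operatorname*{avg}_{\mathbb B(x,\rho)}g_a\le u(x)+2n\eta h+Ct,\qquad t\,\ell(a)\le\eta h+C_\eta t(1+j).\tag{3.4}
$$

Choose $y\in Y_j$ with $|x-y|\le\rho$. Then $\mathbb B(x,\rho)\subset\mathbb B(y,2\rho)\subset\mathbb B(x,\eta r)$. Put $r'=(1-\eta)r$. For $z\in\mathbb B(x,\eta r)$ we have $\mathbb B(z,r)\supset\mathbb B(x,r')$. Using $v-u\ge0$, then (2.1) and $r^2\le t$, we get
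$$
v_r(z)-u_r(z)\ge(1-\eta)^{2n}\big(v_{r'}(x)-u_{r'}(x)\big)\ge(1-2n\eta)h-(A+1)t.
$$
Also $u(z)\le u_r(z)+At$. So $u$ obeys the cut $a$ given by this chart, $j$, $y$ and
$$
m=\big\lfloor(1-2n\eta)h/t-2A-1\big\rfloor.
$$

The average of $v_r$ over $\mathbb B(x,\rho)$ is a rotation-invariant average of $v$ over a subset of $\overline{\mathbb B}(x,2r)$. By (2.1) it is at most $v(x)+t$. This gives the first inequality of (3.4). The second follows from $|m|\le h/t+C$ and the elementary bound $2\log(C+b)\le\eta b+C_\eta$ for $b\ge0$.

**Step 4: the energy removed by this cut.** Keep $x$ and $a$ as in Step 3. Suppose $\psi\le\phi$ is $\theta$-psh and $\theta_\psi\ge\delta\omega$, where $0<\delta<1$. We claim that
$$
\psi(x)-u(x)\le C\eta h+C_\eta t\Big(1+J(x)+\log\frac1\delta+|\psi_0(x)|\Big).\tag{3.5}
$$

We may assume $\psi(x)>-\infty$. Put
$$
\delta'=\max(\delta,t),\qquad R=\sqrt{t/\delta'}\in[\sqrt t,1],\qquad s=\rho/R\le\tfrac12.
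$$
Then
$$
\log\frac1s\le\log\frac3\eta+j+\frac12\log\frac1\delta.\tag{3.6}
$$
With $G=G_{x,R,s}$, define
$$
\chi=(1-t)\psi+t\psi_0+\delta'G,\qquad\xi=\phi_{S\cup\{a\}}^t.
$$
Since $(1-t)\delta+t\ge\delta'$, we have $\theta_\chi\ge\delta'(\omega+dd^cG)\ge0$. Since $\delta's^{-2}=t\rho^{-2}$, Lemma 3 and (F1) give
$$
\mu_\chi\ge c\,t^n\rho^{-2n}\,dz\quad\text{on }\mathbb B(x,\rho).
$$

Both $\chi$ and $\xi$ lie below $\phi^t$, and $\max(\chi,\xi)$ has minimal singularities. By (3.2), (F2) and (F1),
$$
t^{n+1}\ell(a)\ge E(\max(\chi,\xi))-E(\xi)\ge\int(\chi-\xi)_+\,d\mu_\chi\ge c\,t^n\operatorname*{avg}_{\mathbb B(x,\rho)}(\chi-\xi).\tag{3.7}
$$
On $\mathbb B(x,\rho)$ we have $\xi\le(1-t)g_a$, because $V_\theta\le0$. By (2.1), Lemma 3 and $\delta'R^2=t$,
$$
\operatorname*{avg}_{\mathbb B(x,\rho)}\chi\ge(1-t)\psi(x)+t\psi_0(x)-At-Ct\log\frac1s.
$$
Substituting these two bounds in (3.7) yields
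$$
(1-t)\Big(\psi(x)-\operatorname*{avg}_{\mathbb B(x,\rho)}g_a\Big)\le Ct\,\ell(a)+t|\psi_0(x)|+At+Ct\log\frac1s.
$$
Now (3.4), (3.6) and $1-t\ge\frac12$ give (3.5).

**Step 5: conclusion.** For $M\ge1$ put
$$
\Omega_M=\{u>\phi-M\},\qquad w=\tfrac12\big(\phi+\max(u,\phi-M)\big).
$$
The function $w$ has minimal singularities, $w\le\phi$, and $w-u=\frac12(\phi-u)$ on $\Omega_M$. By (F1),
$$
\mu_w\ge2^{-n}\mathbf 1_{\Omega_M}\mu_u.
$$

For each integer $l\ge1$, apply Lemma 4 to $w$ with $\delta=e^{-l}$, and call the result $\psi_l$. Let $Q(x)$ be the least $l\ge1$ with $\psi_l(x)=w(x)$, or $+\infty$ if there is none. Then
$$
\mu_u\big(\Omega_M\cap\{Q>l\}\big)\le2^nn\,e^{-l}.\tag{3.8}
$$
At $\nu_u$-almost every $x\in\Omega_M$ we may apply (3.5) with $\psi=\psi_{Q(x)}$. This gives
$$
\mathbf 1_{\Omega_M}(\phi-u)\le C\eta\,(v-u)+C_\eta t\big(1+J+\mathbf 1_{\Omega_M}Q+|\psi_0|\big)\qquad\nu_u\text{-a.e.}
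$$

Recall that $\nu_u\le\nu$ and $\nu_u\le\mu_u$. By (3.3), (3.8), (F6) and Lemma 1(a), the last parenthesis has $\|\cdot\|_u$-norm at most $C$, uniformly in $M$. The constant multiplying $\eta$ does not depend on $\eta$, so we can fix $\eta$ with $C\eta\le\frac14$. Taking norms and letting $M\to\infty$ proves assertion 2. $\square$

**Proof of Theorem C.** For $u\in\mathcal K_B$ we have $0\le V_\theta-u\le-u$. By (F6) and Lemma 1(a), there is $C_*\ge2C_0$, independent of $u$ and $B$, with $\|V_\theta-u\|_u\le C_*$.

Put $\mathcal D_0=\{V_\theta\}$. For $k\ge1$ put
$$
K_k=(n+3)C_*(B+2)2^{nk},\qquad\mathcal D_k=\bigcup_{v\in\mathcal D_{k-1}}\mathcal R(v,2^{-k},K_k).
$$
Then
$$
\log\#\mathcal D_k\le\sum_{i=1}^k(K_i+C_02^{ni})\le C(1+B)2^{nk}.
$$

We prove the approximation property with constant $C_*$ by induction on $k$. It holds for $k=0$. Let $t=2^{-k}$, and suppose that $v\in\mathcal D_{k-1}$ satisfies $u\le v\le V_\theta$ and $\|v-u\|_u\le2C_*t$. By (F2) and Lemma 1(b),
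$$
E(v)-E(u)\le2C_*(B+2)t,\qquad-E(v)\le-E(u)\le C_*(B+2).
$$
By (F2) again,
$$
E(v^t)-E(v)\le t\int(V_\theta-v)\,d\mu_v\le(n+1)C_*(B+2)t.
$$
Thus $E(v^t)-E(u)\le K_kt^{n+1}$. Proposition 5 gives $\phi\in\mathcal D_k$ with $u\le\phi\le v$ and
$$
\|\phi-u\|_u\le\tfrac12C_*t+C_0t\le C_*t.\qquad\square
$$

## 4. Proof of Theorem B

### 4.1 Upper bound

Put $q=n/(n-1)\in(1,\infty]$. We first show that
$$
\|V_\theta-u\|_{L^q(\mu_u)}\le C(1+B),\qquad u\in\mathcal K_B.\tag{4.1}
$$

For $n\ge2$ we use two known results ([DGL] for Kähler classes; [DL] and [DTT] for big classes, see in particular [DTT, Theorem 3.5]). First, $W=\int(V_\theta-u+1)^q\,d\mu_u$ is finite. Second, the following Moser–Trudinger inequality holds:
$$
\int\exp\big(cW^{-1/n}(V_\theta-u+1)^{1+q/n}\big)\,d\nu\le C.
$$
Since $1+q/n=q$, Lemma 1(a) and (b) give $W^{1-1/n}\le C(1+B)$. This proves (4.1) for $n\ge2$.

For $n=1$, Green's formula gives
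$$
-u(x)\le C+C\int|\log\operatorname{dist}(x,y)|\,d\mu_u(y).
$$
By Lemma 1(a) and (b), the right side is at most $C(1+B)$. This proves (4.1) for $n=1$.

Now let $\phi\in\mathcal D_k$ be given by Theorem C. Since $1/p=\gamma+(1-\gamma)/q$, we obtain from (F3), (F4), Hölder's inequality, Lemma 1(b) and (4.1) that
$$
\begin{aligned}
d_p(u,\phi)&\le C\|\phi-u\|_{L^p(\mu_u)}\\
&\le C\|\phi-u\|_{L^1(\mu_u)}^{\gamma}\|V_\theta-u\|_{L^q(\mu_u)}^{1-\gamma}\le C(1+B)2^{-k\gamma}.
\end{aligned}
$$
Take the least $k\ge0$ for which the last quantity is less than $\varepsilon/2$. The potentials assigned to a given $\phi$ form a set of diameter less than $\varepsilon$. Hence $H_\varepsilon(\mathcal K_B,d_p)\le\log\#\mathcal D_k$.

If $k=0$, the right side is zero. Otherwise $2^k\le C((1+B)/\varepsilon)^{1/\gamma}$, and the upper bound follows.

### 4.2 Lower bound

We vary the position of a single truncated logarithmic pole. Fix one chart. Let $0<R\le1$ and $L\ge5$, put $s=e^{-L}$, and write $G_x=G_{x,R,s}$.

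**Construction.** We claim that for every $x\in\mathbb B(0,1)$ there is a potential $u_x$ with minimal singularities such that
$$
u_x\in\mathcal K_{C_2R^{2n}L},\qquad\psi_0+G_x-C_1\le u_x\le G_x+C_1,\tag{4.2}
$$
where $C_1=0$ in the Kähler setting.

For the entropy bound it suffices that $\mu_{u_x}=f\nu$ satisfies
$$
f\le1\ \text{ off }\mathbb B(x,R),\qquad f\le Cs^{-2n},\qquad\mu_{u_x}(\mathbb B(x,R))\le CR^{2n}.\tag{4.3}
$$
In the Kähler setting take $u_x=G_x$. Then (4.3) follows from Lemma 3 and Stokes' theorem.

In general, [BEGZ, Theorems A and B] provide a potential $u_*$ with minimal singularities such that $\mu_{u_*}=\nu$ and $\sup u_*=-1$. Put
$$
\varphi=P_\theta(\min(u_*,G_x)),\qquad u_x=\varphi-\sup_X\varphi.
$$
The functions $u_*+\min G_x$ and $\psi_0+G_x-C$ are competitors for this envelope. The first shows that $\varphi$ has minimal singularities. The second shows that $\sup\varphi\ge-C$, because $G_x$ vanishes off $\mathbb B(0,2)$. This gives the two inequalities in (4.2).

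By (F5), $\mu_\varphi$ is carried by $\{\varphi=u_*\}\cup\{\varphi=G_x\}$, and it is at most $\nu$ on the first set. The second set lies in $\mathbb B(x,R)$, since $\varphi\le-1$. Fix $A'\ge1$ with $\theta\le A'\omega$. Apply (F1) and the last assertion of (F5) to the $A'\omega$-psh functions $\varphi\le G_x$. We obtain
$$
\mu_\varphi\le\nu+V^{-1}\mathbf 1_{\mathbb B(x,R)}(A'\omega+dd^cG_x)^n.
$$
Lemma 3 and Stokes' theorem again give (4.3). This proves the claim.

**Separation.** Fix $C$ so that $\{\psi_0\ge-C\}$ contains at least half the volume of $\mathbb B(0,1)$. Let $Y$ be a maximal $s^{1/4}$-separated subset of $\{\psi_0\ge-C\}\cap\mathbb B(0,1)$. Comparing volumes gives $\#Y\ge\frac12s^{-n/2}$, so
$$
\log\#Y\ge L/4.
$$

Let $x\ne y$ be in $Y$. For $z\in\mathbb B(x,sR)$ we have $|z-y|/R\ge s^{1/4}/2$. Hence, on that ball,
$$
G_x\le-2\kappa R^2L,\qquad G_y\ge\kappa R^2\log(s^{1/2}/8)\ge-\kappa R^2L.
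$$
Put $\chi=\psi_0-C_1+G_y+\frac14G_x$. Then $\chi\le u_y$ and $\theta_\chi\ge\frac14(\omega+dd^cG_x)$. Therefore $\mu_\chi\ge cs^{-2n}dz$ on $\mathbb B(x,sR)$. By (4.2), and by (2.1) applied to $\psi_0$,
$$
\operatorname*{avg}_{\mathbb B(x,sR)}(\chi-u_x)\ge\tfrac12\kappa R^2L-C_3,
$$
where $C_3=0$ in the Kähler setting.

Assume $\kappa R^2L\ge4C_3$. Then (F3), (F4) and Jensen's inequality give
$$
d_p(u_x,u_y)^p\ge c\int(\chi-u_x)_+^p\,d\mu_{u_x}\ge c\int(\chi-u_x)_+^p\,d\mu_\chi\ge cR^{2n}(R^2L)^p.\tag{4.4}
$$

**Choice of parameters.** Take $L=B/(C_2R^{2n})$, so that $u_x\in\mathcal K_B$. Then (4.4) reads $d_p(u_x,u_y)\ge c_4BR^{2\gamma}$. Define $R$ by $c_4BR^{2\gamma}=2\varepsilon$.

Let $B\ge1$ and $\varepsilon\le cB$ with $c$ small. Then $R$ is small and $L\ge5$. The condition $\kappa R^2L\ge4C_3$ is trivial in the Kähler setting. For $n\ge2$ it holds because $R^2L\ge R^{-2}/C_2$.

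An open $\varepsilon$-ball contains at most one of the potentials $u_x$, $x\in Y$. Therefore
$$
H_\varepsilon(\mathcal K_B,d_p)\ge L/4\ge cB(B/\varepsilon)^{n/\gamma}.\qquad\square
$$

## 5. Proof of Theorem A

For $B\ge1$, Theorem A is the case $p=1$ of Theorem B. From now on we work in the Kähler setting with $0<B<1$ and $\varepsilon\le c\sqrt B$. We must show that
$$
H_\varepsilon(\mathcal K_B,d_1)\asymp(\sqrt B/\varepsilon)^n+\lambda_n(B).
$$
Write $\bar u=\int u\,d\nu$ and
$$
D_B=\sqrt B\,e^{\lambda_n(B)}=\begin{cases}\sqrt B,&n=1,\\ \sqrt{B\log(e/B)},&n=2,\\ B^{1/n},&n\ge3.\end{cases}
$$

**Lemma 6.** *For $u\in\mathcal K_B$, the signed measure $\tau_u=V^{-1}dd^cu\wedge\omega^{n-1}$ has total variation at most $C\sqrt B$. Moreover $-CD_B\le\bar u\le0$.*

*Proof.* Let $\mu_u=f\nu$ and $g=(1-f)_+\in[0,1]$. Since $g^2\le2(f\log f-f+1)$, we have $\|g\|_{L^2(\nu)}\le\sqrt{2B}$.

The mixed Monge–Ampère inequality of Kołodziej and Dinew, in the form [BEGZ, Proposition 1.11], gives $\omega_u\wedge\omega^{n-1}\ge f^{1/n}\omega^n$. Hence $\tau_u\ge-g\nu$. Since $\tau_u(X)=0$, its total variation is at most $2\int g\,d\nu\le2\sqrt{2B}$.

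Green's formula gives $u(x)-\bar u=-\int\Gamma(x,y)\,d\tau_u(y)$. After adding a constant to the kernel, we have $0\le\Gamma\le C\operatorname{dist}^{2-2n}$ for $n\ge2$, and $0\le\Gamma\le C(1+|\log\operatorname{dist}|)$ for $n=1$. Since $\sup u=0$,
$$
-\bar u\le\sup_x\int\Gamma(x,y)g(y)\,d\nu(y).
$$

For $n=1$, Cauchy–Schwarz bounds this by $C\sqrt B$. For $n\ge2$, split the integral at distance $r=B^{1/(2n)}$ from $x$. The near part is at most $Cr^2=CB^{1/n}$. By Cauchy–Schwarz, the far part is at most $C\sqrt{B\log(e/B)}$ if $n=2$, and at most $C\sqrt B\,r^{2-n}=CB^{1/n}$ if $n\ge3$. $\square$

### 5.1 Upper bound

We use a linear covering estimate of Birman–Solomyak type [BS], in the form of [H, Lemma 3.2]: *for $0<\delta\le1$, the mean-zero functions on $X$ whose Laplacian is a measure of total variation at most one can be covered by $\exp(C\delta^{-n})$ balls of radius $\delta$ in $L^1(\nu)$.*

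Let $t=2^{-k}$. Partition $\mathcal K_B$ by assigning three items to each $u$:

1. an element $\phi\in\mathcal D_k$ as in Theorem C;
2. an $L^1(\nu)$-ball of radius $t\sqrt B$ containing $u-\bar u$, taken from a fixed cover;
3. an interval of length $t\sqrt B$ containing $\bar u$, taken from a fixed grid.

By Theorem C, Lemma 6 and the linear estimate, the logarithm of the number of cells is at most
$$
Ct^{-n}+\log\frac{CD_B}{t\sqrt B}\le C't^{-n}+\lambda_n(B).
$$

Let $u,v$ lie in the same cell, and write $\mu_u=f\nu$. Then $\|u-v\|_{L^1(\nu)}\le3t\sqrt B$. Since $u$ and $v$ both lie below $\phi$, we also have $(v-u)_+\le\phi-u$. By Lemma 1(c),
$$
\int(v-u)_+\,d\mu_u\le2\|u-v\|_{L^1(\nu)}+\int_{\{f>2\}}(\phi-u)\,d\mu_u\le Ct\sqrt B.
$$
The same holds with $u$ and $v$ exchanged. By (F3) and (F4), $d_1(u,v)\le Ct\sqrt B$.

Choose the largest $t=2^{-k}$ with $Ct\sqrt B<\varepsilon$. Every cell then has diameter less than $\varepsilon$, so
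$$
H_\varepsilon(\mathcal K_B,d_1)\le C(\sqrt B/\varepsilon)^n+\lambda_n(B).
$$

### 5.2 Lower bound

Hisamoto's bound (1.1), which needs no polarization, gives $H_\varepsilon\ge c(\sqrt B/\varepsilon)^n$. This suffices if $n=1$ or $B\ge1/16$, since $\lambda_n(B)$ is then bounded. It remains to prove $H_\varepsilon\ge\lambda_n(B)$ for $n\ge2$ and $B<1/16$.

Let $b>0$ be a small constant. In one chart define
$$
\xi(z)=\begin{cases}b\,r^2\zeta(z/r),\quad r=B^{1/(2n)},&n\ge3,\\[4pt] b\sqrt{B/N}\,\displaystyle\sum_{i=1}^N\zeta(2^iz),\quad N=\big\lfloor\tfrac14\log_2(1/B)\big\rfloor,&n=2,\end{cases}
$$
and extend it by zero. In both cases
$$
|dd^c\xi|_\omega\le Cb,\qquad\int|dd^c\xi|_\omega^2\,d\nu\le Cb^2B,\qquad\max\xi\ge cbD_B.
$$
For $n\ge3$ this is immediate. For $n=2$, note that the forms $dd^c(\zeta(2^iz))$ live on annuli with disjoint interiors. Their $L^2$ norms are bounded, and their sup norms are at most $C4^N\le CB^{-1/2}$.

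Put $u_\sigma=\sigma(\xi-\max\xi)$ for $0\le\sigma\le1$. For small fixed $b$, these are normalized Kähler potentials, and their densities satisfy
$$
\int f\log f\,d\nu\le\int(f-1)^2d\nu\le C\int|dd^c\xi|_\omega^2\,d\nu\le B.
$$
Thus $u_\sigma\in\mathcal K_B$. The function $\sigma\mapsto E(u_\sigma)$ is continuous and vanishes at $0$. By (F2),
$$
E(u_1)\le\int u_1\,d\nu\le-\nu(\xi=0)\max\xi\le-cD_B.
$$
So $E(\mathcal K_B)$ contains an interval of length $cD_B$. Since $E$ is $1$-Lipschitz for $d_1$,
$$
H_\varepsilon(\mathcal K_B,d_1)\ge\log\frac{cD_B}{2\varepsilon}\ge\log\frac{D_B}{\sqrt B}=\lambda_n(B),
$$
provided $\varepsilon/\sqrt B$ is below a fixed constant. This completes the proof of Theorem A. $\square$

**Remark.** The upper bounds were proved by partitioning $\mathcal K_B$ into sets of small diameter, so they hold for every subset of $\mathcal K_B$. In the Kähler setting all the lower bounds, including (1.1), use smooth Kähler potentials. In that setting, Theorems A and B therefore also hold for the smooth Kähler potentials in $\mathcal K_B$.
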